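\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title{Reflections in subspaces of arithmetic hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

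\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belolipetsky, Bogachev, Kolpakov and Slavich on finite centraliser subspaces of hyperbolic $n$-orbifolds. The main observation is that the reflection in a totally geodesic subspace of dimension $m\geq\max\{2,\frac{n-1}{2}\}$ is determined, among the involutions of the complexified Lie algebra, by its trace and by the fact that it commutes with a lattice of the subspace. In the arithmetic case the reflection therefore equals its Galois conjugates, and lies in the commensurator. The argument needs no classification of geodesic immersions and no separate treatment of triality. It also removes the exception for $3$-dimensional subspaces of type~III from the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\HH^n$ is the real hyperbolic space of dimension $n\geq 2$ and $G$ is its full group of isometries. We fix a lattice $\Gamma<G$ and write $M=\HH^n/\Gamma$. The \emph{commensurator} $\Comm(\Gamma)$ consists of those $g\in G$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g\Gamma g^{-1}$.

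A \emph{subspace} of $\HH^n$ will mean a non-empty, proper, complete, totally geodesic submanifold $U$. It is the fixed point set of a unique involution $r_U\in G$, the \emph{reflection} in $U$. If $\dim U>0$, we obtain an orbifold $N=U/\Stab_\Gamma(U)$ immersed in $M$, and such orbifolds correspond to $\Gamma$-orbits of subspaces. As in \cite{BBKS}, we call $N$ a \emph{totally geodesic suborbifold} when $\Stab_\Gamma(U)$ acts on $U$ as a lattice.

\begin{definition}[\cite{BBKS}]
We say that $N=U/\Stab_\Gamma(U)$ is a \emph{finite centraliser subspace}, or \emph{fc-subspace}, if $U$ is the fixed point set $\Fix(F)$ of some finite group $F<\Comm(\Gamma)$.
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Let $M=\HH^n/\Gamma$ be a hyperbolic orbifold of finite volume.
\begin{itemize}
\item[(1)] Suppose that $M$ is arithmetic. Then $M$ has infinitely many compact fc-subspaces of positive dimension. Every totally geodesic suborbifold $U/\Stab_\Gamma(U)$ of dimension $m\geq\frac{n-1}{2}$ is an fc-subspace, and in fact $r_U\in\Comm(\Gamma)$.
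\item[(2)] Suppose that $M$ is not arithmetic. Then $M$ has at most $c\cdot\vol(M)$ fc-subspaces, where $c>0$ depends only on $n$.
\end{itemize}
\end{theorem}

In particular, $M$ is arithmetic exactly when it has infinitely many fc-subspaces. Theorem~\ref{thm:main} is due to Belolipetsky, Bogachev, Kolpakov and Slavich \cite[Theorem~1.3]{BBKS}, except that their statement leaves out the $3$-dimensional suborbifolds of type~III in part~(1). The proof below covers these as well. For $n=3$ the assertion about closed geodesics goes back to Lackenby, Long and Reid \cite{LLR}.

Let us recall how part~(1) is proved in \cite{BBKS}. Arithmetic lattices are divided into three types, and involutions are constructed for each type. The statement on large suborbifolds is deduced from a structure theorem. One compares the trace fields and ambient groups of $N$ and $M$, factors the immersion into a Weil restriction subspace and a subform subspace, and finds a rational involution in each of the cases that the dimension allows. This structure theory is of independent interest, and Belolipetsky, Bogachev and Slavich \cite{BBS} have recently extended it to other arithmetic locally symmetric spaces.

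We replace it by a uniqueness statement that involves no arithmetic. Here and below, $G$ acts on its Lie algebra $\g$ by the adjoint representation.

\begin{theorem}\label{thm:unique}
Let $U\subset\HH^n$ be a subspace of dimension $m\geq\max\{2,\frac{n-1}{2}\}$, and let $\Sigma<\Stab_G(U)$ act on $U$ as a lattice. Suppose that an automorphism $\phi$ of the Lie algebra $\g_\CC=\g\otimes\CC$ commutes with $\Sigma$, satisfies $\phi^2=1$, and has the same trace as $r_U$. Then $\phi=r_U$.
\end{theorem}

When $\Sigma$ lies in an arithmetic lattice, the Galois conjugates of $r_U$ satisfy these hypotheses, so $r_U$ is rational. This gives the second half of part~(1). The first half follows from the density of the commensurator and the next statement.

\begin{theorem}\label{thm:exists}
If $\Gamma$ is arithmetic, then there is a subspace $U$ of positive dimension such that $r_U\in\Comm(\Gamma)$ and $U/\Stab_\Gamma(U)$ is compact.
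\end{theorem}

Here the main point is that a one-dimensional torus has only one element of order two, which must then be rational. We find the torus in the intersection of a parabolic subgroup with its Galois conjugate. This device is classical (cf.\ \cite[Lemma~6.17]{PR}). It is applied to trialitarian groups in \cite[Section~3.4]{BBKS}, following a suggestion of Gille. That argument makes the group quasi-split and then determines the Galois action on the root system $D_4$. Ours needs only isotropy, and involves no computation with a particular root system.

Some other ingredients are also borrowed. Borel's density theorem is applied to subspace stabilisers in \cite[Proposition~15.2.2]{BC} and in \cite{BBKS}. The idea of conjugating one involution by the commensurator comes from \cite{BBKS}. So does the short deduction of part~(2) from theorems of Margulis and Samet, which we leave unchanged. No result of \cite{BBKS} or \cite{BBS} is used in the proofs.

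\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects standard facts on $\g$ and on arithmetic lattices. Theorem~\ref{thm:exists} is proved in Section~\ref{sec:inv} and Theorem~\ref{thm:unique} in Section~\ref{sec:large}. We assemble the proof of Theorem~\ref{thm:main} in Section~\ref{sec:fc}.

\subsection*{Notation}
Algebraic groups are written in bold letters, and a superscript $\circ$ marks an identity component. A subscript $\CC$ denotes complexification. Traces of elements of $G$ always refer to the adjoint representation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic isometries}\label{sec:isom}
Let $V=\R^{n,1}$, so that $G=\mathrm{O}^+_{n,1}$. We identify $\g=\mathfrak{so}_{n,1}$ with $\Lambda^2V$ by setting
\[
(x\wedge y)v=\langle y,v\rangle x-\langle x,v\rangle y .
\]
The real Lie algebra $\g$ is simple, and the adjoint representation identifies $G$ with $\Aut(\g)$. Indeed, an automorphism of $\g$ permutes the maximal compact subalgebras, that is, the points of $\HH^n$, and it preserves the metric given by the Killing form.

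For an $m$-dimensional subspace $U\subset\HH^n$, let $W\subset V$ be its linear span and let $W'=W^\perp$. Then $\dim W=m+1$, $\dim W'=n-m$, and
\begin{equation}\label{eq:dec}
\g=\Lambda^2W\ \oplus\ (W\otimes W')\ \oplus\ \Lambda^2W' .
\end{equation}
The reflection $r_U$ acts by $-1$ on the middle summand and by $+1$ on the other two. For $w\in W$ and $u_1,u_2\in W'$ we have
\begin{equation}\label{eq:bracket}
[w\wedge u_1,\,w\wedge u_2]=-\langle w,w\rangle\,u_1\wedge u_2 .
\end{equation}

A loxodromic isometry of translation length $t>0$ can be written as
\begin{equation}\label{eq:lox}
\gamma=\exp(tX)\,\rho ,
\end{equation}
where $X\in\g$ generates the unit speed translation along the axis and $\rho$ fixes the axis pointwise. The operator $\ad X$ is diagonalisable with eigenvalues $-1,0,1$. The operator $\rho$ commutes with it and is diagonalisable over $\CC$ with eigenvalues of modulus one. We call $\gamma$ a \emph{pure translation} if $\rho=1$.

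A lattice acting on $\HH^m$ contains loxodromic elements. If $m\geq2$, then by Borel's density theorem \cite{Borel-density} every subspace of $\mathfrak{so}_{m,1}$ invariant under the lattice is an ideal, hence is zero or all of $\mathfrak{so}_{m,1}$.

\subsection{Arithmetic lattices}\label{sec:arith}
The lattice $\Gamma$ is \emph{arithmetic} if there are a connected semisimple $\Q$-group $\mathbf H$ and a continuous epimorphism $\mathbf H(\R)^\circ\to G^\circ$ with compact kernel, such that the image of $\mathbf H(\Z)\cap\mathbf H(\R)^\circ$ is commensurable with $\Gamma$. As usual, we may take $\mathbf H$ adjoint and $\Q$-simple.

Let $\lie$ be the Lie algebra of $\mathbf H$ over $\Q$. Then $\mathbf H=\mathbf{Aut}(\lie)^\circ$ and $\lie\otimes_\Q\R=\g\oplus\mathfrak c$ with $\mathfrak c$ compact. Since $\lie$ is simple, it projects injectively to $\g$. We regard it as a $\Q$-subalgebra spanning $\g$ over $\R$, and put
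\[
G_\lie=\{g\in G\mid g\,\lie=\lie\},\qquad \Gamma_0=\Gamma\cap G_\lie .
\]
Every automorphism of $\lie$ extends to $\g\oplus\mathfrak c$ and preserves both summands, so $G_\lie=\Aut(\lie)$. The group $\Gamma$ is commensurable with the stabiliser of any $\Z$-lattice in $\lie$. Hence
\[
G_\lie<\Comm(\Gamma)\qquad\text{and}\qquad[\Gamma:\Gamma_0]<\infty .
\]
By real approximation \cite[Theorem~7.7]{PR}, $\mathbf H(\Q)$ is dense in $\mathbf H(\R)$. Thus the closure of $G_\lie$ contains $G^\circ$, and all $G_\lie$-orbits in $\HH^n$ are dense.

The algebra $\lie$ is absolutely simple over a number field $k$, its centroid. The simple ideals of $\lie\otimes_\Q\R$ are the algebras $\lie\otimes_kk_v$, for the archimedean places $v$ of $k$. We embed $k$ in $\CC$ by the place that gives $\g$. All other places give compact algebras and are therefore real. For $n\neq3$ the algebra $\g_\CC$ is simple, so $k\subset\R$ and $\g=\lie\otimes_k\R$. For $n=3$ we have instead $k\not\subset\R$ and $\g=\mathfrak{sl}_2(\CC)=\lie\otimes_k\CC$. In that case we shall need the following known fact (cf.\ \cite[Remark~7]{Vin95}).

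\begin{lemma}\label{lem:three}
If $n=3$ and $G_\lie$ contains a pure translation, then $\g=\lie\otimes_{k_0}\R$ for a subfield $k_0\subset k\cap\R$.
\end{lemma}

\begin{proof}
A pure translation of length $t$ acts $\CC$-linearly on $\g$, hence $k$-linearly on $\lie$. Its trace over $k$ is $\tau=1+2\cosh t>3$. At a real place of $k$, the number $\tau$ becomes the trace of an automorphism of a compact simple Lie algebra of dimension $3$, so it is at most $3$. Thus the only embeddings $k\to\CC$ fixing $\tau$ are the inclusion and its complex conjugate. It follows that $k$ is a non-real quadratic extension of $k_0=\Q(\tau)\subset\R$, whence $k\otimes_{k_0}\R=\CC$.
\end{proof}

\subsection{Fixed point sets of involutions}
The next lemma holds for every lattice $\Gamma$. It is standard (cf.\ \cite[Theorem~1.2]{BBKS}), and we include the proof.

\begin{lemma}\label{lem:locfin}
If $r_U\in\Comm(\Gamma)$, then the family of $\Gamma$-translates of $U$ is locally finite. If moreover $\Gamma$ is uniform, then $U/\Stab_\Gamma(U)$ is compact.
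\end{lemma}

\begin{proof}
The group $\Gamma_1=\Gamma\cap r_U\Gamma r_U$ has finite index in $\Gamma$ and is normalised by $r_U$, so $\langle\Gamma_1,r_U\rangle$ is discrete. Only finitely many of its elements have a fixed point in a given compact set, and it contains the reflections in all $\Gamma_1$-translates of $U$. These translates thus form a locally finite family. The $\Gamma$-translates form a finite union of isometric copies of this family.

Now suppose that $\Gamma C=\HH^n$ with $C$ compact, and let $\gamma_1U,\dots,\gamma_jU$ be the translates that meet $C$. Then every point of $U$ can be moved into $\bigcup_i\gamma_i^{-1}C$ by an element of $\Stab_\Gamma(U)$.
\end{proof}

\section{Involutions in arithmetic commensurators}\label{sec:inv}

In this section $\Gamma$ is arithmetic, and we keep the notation of Section~\ref{sec:arith}.

\subsection{Reflections in geodesics}

\begin{lemma}\label{lem:axis}
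Let $\gamma\in G_\lie$ be loxodromic with axis $U$. Assume either that $\gamma$ is a pure translation, or that $n\leq3$ and $\gamma$ preserves orientation. Then $r_U\in G_\lie$.
\end{lemma}

\begin{proof}
In both cases $\gamma$ is the identity on $\Lambda^2W\oplus\Lambda^2W'$; in the second case this is because $\dim W'\leq2$. Its eigenvalues on $W\otimes W'$ have modulus $e^{\pm t}\neq1$. So the kernel and the image of $\gamma-1$ on $\g$ are the two eigenspaces of $r_U$. In particular they meet trivially. Since $\lie$ is finite-dimensional over $\Q$, we obtain
\[
\lie=\ker\bigl((\gamma-1)|_\lie\bigr)\oplus(\gamma-1)\lie .
\]
The reflection $r_U$ acts on these summands by $+1$ and $-1$, so it preserves $\lie$.
\end{proof}

\subsection{Involutions from one-dimensional tori}

\begin{lemma}\label{lem:torus}
Let $\G$ be a connected semisimple group over a field $k$ of characteristic zero. If $\G$ is isotropic over a quadratic extension $L/k$, then $\G(k)$ contains an element of order two.
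\end{lemma}

\begin{proof}
There is a proper parabolic $L$-subgroup $\mathbf P<\G$ \cite[20.6]{Borel}. Let $\mathbf P'$ be its conjugate under $\mathrm{Gal}(L/k)$. The group $\mathbf P\cap\mathbf P'$ is defined over $k$ and contains a maximal torus of $\G$ \cite[14.13]{Borel}. It therefore contains such a torus $\mathbf T$ that is defined over $k$ \cite[18.2]{Borel}.

Let $\lambda$ be the sum of the coroots $\alpha^\vee$ over all roots $\alpha$ of $\mathbf T$ in the Lie algebra of $\mathbf P$. The roots of the Levi factor cancel in pairs, and what remains is a non-empty sum of positive coroots for a suitable ordering. Hence $\lambda\neq0$. Define $\lambda'$ in the same way from $\mathbf P'$. The group $\mathrm{Gal}(\overline k/k)$ preserves the set $\{\mathbf P,\mathbf P'\}$, so it preserves $\{\lambda,\lambda'\}$.

Put $\mu=\lambda+\lambda'$ if this sum is non-zero, and $\mu=\lambda$ otherwise. Every Galois automorphism sends the cocharacter $\mu$ to $\pm\mu$. The image of $\mu$ is thus a one-dimensional torus defined over $k$. Its unique element of order two is fixed by $\mathrm{Gal}(\overline k/k)$.
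\end{proof}

\begin{prop}\label{prop:inv}
If $n\geq4$, then $G_\lie$ contains an involution.
\end{prop}

\begin{proof}
Here $k\subset\R$, and the group $\G=\mathbf{Aut}_k(\lie)^\circ$ is an absolutely simple $k$-form of $\mathbf{PSO}_{n+1}$ with $\G(k)<G_\lie$. We use the following classical theorem \cite[Theorem~6.25]{PR}: \emph{an absolutely almost simple group which is anisotropic over a totally imaginary number field is of type $A$.} If $n\neq5$, then $\G$ is not of type $A$. It is therefore isotropic over $k(\sqrt{-1})$, and Lemma~\ref{lem:torus} applies.

For $n=5$ the coincidence $D_3=A_3$ calls for a direct argument. Every $k$-form of $\mathfrak{so}_6$ is the Lie algebra of the isometry group of a non-degenerate form, which is either quadratic on $k^6$ or skew-Hermitian on $D^3$, with $D$ a quaternion division algebra (see \cite[Table~II]{Tits} or \cite[\S26]{KMRT}). Choose an orthogonal basis for the form. Conjugation by $\mathrm{diag}(-1,1,\dots,1)$ is then an automorphism of $\lie$ of order two.
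\end{proof}

\subsection{Proof of Theorem~\ref{thm:exists}}
If $n\leq3$, apply Lemma~\ref{lem:axis} to any orientation-preserving loxodromic element of $\Gamma_0$. Its axis projects to a closed geodesic, as required.

Suppose next that $\Gamma$ is not uniform. By Godement's criterion \cite[Theorem~4.12]{PR}, $\mathbf H(\Q)$ contains a non-trivial unipotent element. The Jacobson--Morozov theorem then gives a $\Q$-morphism $\mathbf{SL}_2\to\mathbf H$ with finite kernel. Some positive power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is mapped to an element $\gamma\in\Gamma_0$. This element is non-trivial and acts diagonalisably on $\g$ with positive eigenvalues, so it is a pure translation. We conclude again by Lemma~\ref{lem:axis}.

Finally, let $\Gamma$ be uniform and $n\geq4$. By Lemma~\ref{lem:locfin}, it suffices to find $r_U\in G_\lie$ with $\dim U>0$. Take an involution $r\in G_\lie$ from Proposition~\ref{prop:inv}. We are done unless $r$ is the reflection in a single point $x$. In that case choose $g\in G_\lie$ with $gx\neq x$. The product of the point reflections $r$ and $grg^{-1}$ is a pure translation in $G_\lie$, and Lemma~\ref{lem:axis} applies to its axis. \qed

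\section{Totally geodesic subspaces of large dimension}\label{sec:large}

\subsection{Proof of Theorem~\ref{thm:unique}}
We use the decomposition \eqref{eq:dec}.

\subsubsection*{(i) The map $\phi$ fixes $\Lambda^2W$ pointwise.}
Take an element $\gamma\in\Sigma$ that is loxodromic on $U$, and write it as in \eqref{eq:lox}. Its axis lies in $U$, so $X\in\Lambda^2W$. For $j=-1,0,1$, the $j$-eigenspace of $\ad X$ in $\g_\CC$ is the sum of those eigenspaces of $\gamma$ whose eigenvalues have modulus $e^{jt}$. Since $\phi$ commutes with $\gamma$, it commutes with $\ad X$. Hence $\ad\phi(X)=\ad X$, and so $\phi(X)=X$.

The vectors of $\Lambda^2W\cong\mathfrak{so}_{m,1}$ fixed by $\phi$ thus form a non-zero $\Sigma$-invariant subspace. By Borel's density theorem, this subspace is all of $\Lambda^2W$.

\subsubsection*{(ii) The map $\phi$ is induced by a linear involution of $V_\CC$.}
Since $m\geq2$, the algebra $\Lambda^2W_\CC$ is semisimple and acts irreducibly on $W_\CC$. Its centraliser in $\g_\CC$ is therefore $\Lambda^2W'_\CC$, and by (i) this summand is preserved by $\phi$. So is $W_\CC\otimes W'_\CC$, which is the orthogonal complement of the other two summands for the Killing form.

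On $W_\CC\otimes W'_\CC$ the map $\phi$ commutes with the action of $\Lambda^2W_\CC$. By Schur's lemma,
\[
\phi(w\wedge u)=w\wedge su\qquad(w\in W_\CC,\ u\in W'_\CC)
\]
for a linear map $s$ of $W'_\CC$, and $s^2=1$. Applying $\phi$ to \eqref{eq:bracket} with $\langle w,w\rangle\neq0$ gives $\phi(u_1\wedge u_2)=su_1\wedge su_2$. Altogether, $\phi=\Lambda^2(1\oplus s)$.

\subsubsection*{(iii) The trace determines $s$.}
Let $q$ be the multiplicity of $-1$ as an eigenvalue of $s$. The $(-1)$-eigenspace of $\phi$ has dimension $q(n+1-q)$, and that of $r_U$ has dimension $(n-m)(m+1)$. These numbers agree, because the two involutions have the same trace. The hypothesis on $m$ gives
\[
0\leq q\leq n-m\leq\frac{n+1}{2},
\]
and the function $x\mapsto x(n+1-x)$ is strictly increasing on $[0,\frac{n+1}2]$. Hence $q=n-m$, so $s=-1$ and $\phi=r_U$. \qed

\begin{remark}
Step~(ii) explains why the case $n=7$ needs no special care. Although $\mathfrak{so}_8(\CC)$ has automorphisms that are not induced from $V_\CC$, none of them fixes $\Lambda^2W$ pointwise.
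\end{remark}

\subsection{Rationality of the reflection}

\begin{prop}\label{prop:rational}
Let $\Gamma$ be arithmetic, and let $U$ be a subspace of dimension $m\geq\frac{n-1}2$ on which $\Stab_\Gamma(U)$ acts as a lattice. Then $r_U\in G_\lie$.
\end{prop}

\begin{proof}
The group $\Sigma=\Stab_{\Gamma_0}(U)$ also acts on $U$ as a lattice. Choose a loxodromic element $\gamma\in\Sigma$ with axis in $U$. If $m=1$, then $n\leq3$, and Lemma~\ref{lem:axis} applies to $\gamma^2$.

Let $m\geq2$. We first note that $\g=\lie\otimes_{k_0}\R$ for a real number field $k_0$. For $n\neq3$, take $k_0=k$. For $n=3$ the subspace $U$ is a plane, so $\gamma^2$ is a pure translation, and Lemma~\ref{lem:three} provides $k_0$.

Fix a $k_0$-basis of $\lie$. It is also a basis of $\g_\CC$, in which the structure constants and the matrices of all elements of $\Sigma$ have entries in $k_0$. Given $\sigma\in\Aut(\CC/k_0)$, let $r_U^\sigma$ be obtained by applying $\sigma$ to the entries of the matrix of $r_U$. Since $r_U$ is an involutive automorphism of $\g_\CC$ commuting with $\Sigma$, so is $r_U^\sigma$. The trace of $r_U$ is an integer, so $r_U^\sigma$ has the same trace. By Theorem~\ref{thm:unique}, $r_U^\sigma=r_U$.

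As this holds for every $\sigma$, the matrix of $r_U$ has entries in $k_0$. Thus $r_U$ preserves $\lie$.
\end{proof}

\section{Counting finite centraliser subspaces}\label{sec:fc}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{(i)}
Let $\Gamma$ be arithmetic, and let $U$ be given by Theorem~\ref{thm:exists}. For $g\in G_\lie$ the reflection $r_{gU}=gr_Ug^{-1}$ lies in $\Comm(\Gamma)$, and $\Stab_\Gamma(gU)$ is commensurable with $g\Stab_\Gamma(U)g^{-1}$. So each $gU$ defines a compact fc-subspace of positive dimension.

The union of the subspaces $gU$ is dense in $\HH^n$. If they fell into finitely many $\Gamma$-orbits, then by Lemma~\ref{lem:locfin} they would form a locally finite family of proper subspaces, and their union would be nowhere dense. Hence they define infinitely many fc-subspaces.

\subsubsection*{(ii)}
Let $\Gamma$ be arithmetic, and let $U/\Stab_\Gamma(U)$ be a totally geodesic suborbifold of dimension $m\geq\frac{n-1}2$. By Proposition~\ref{prop:rational}, the group $F=\{1,r_U\}$ lies in $\Comm(\Gamma)$, and $U=\Fix(F)$. Together with (i), this proves part~(1).

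\subsubsection*{(iii)}
For part~(2) we follow \cite[Section~6.1]{BBKS} and use two theorems.
\begin{itemize}
\item (Margulis \cite[Chapter~IX, Theorem~B]{Margulis}) A non-arithmetic lattice in $G$ has finite index in its commensurator.
\item (Samet \cite[Theorem~1.3]{Samet}) There is a constant $c=c(n)$ such that, for every lattice $\Delta<G$, the point stabilisers $\Delta_x$, $x\in\HH^n$, fall into at most $c\cdot\vol(\HH^n/\Delta)$ conjugacy classes.
\end{itemize}

Let $\Gamma$ be non-arithmetic, so that $\Delta=\Comm(\Gamma)$ is a lattice. Suppose that $U=\Fix(F)$ for a finite group $F<\Delta$. Each element of $\Delta$ either fixes $U$ pointwise or fixes a subset of $U$ of measure zero. As $\Delta$ is countable, there is a point $x\in U$ whose stabiliser $\Delta_x$ fixes $U$ pointwise. Since $F<\Delta_x$, we get $U=\Fix(\Delta_x)$.

Conjugate stabilisers have $\Delta$-equivalent fixed point sets, so the subspaces $U$ form at most $c\cdot\vol(\HH^n/\Delta)$ orbits under $\Delta$. Each of these splits into at most $[\Delta:\Gamma]$ orbits under $\Gamma$. The number of fc-subspaces of $M$ is therefore at most
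\[
c\cdot\vol(\HH^n/\Delta)\cdot[\Delta:\Gamma]=c\cdot\vol(M).
\]
This proves part~(2). \qed

\end{document}
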